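# A second-moment proof of the typical random coding exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav determined the error exponent of the typical constant-composition random code for every discrete memoryless channel and every generalized likelihood decoder. We give a short proof of his theorem. It uses type counting and the inequalities of Markov, Chebyshev and Cauchy–Schwarz. It needs no fractional moments, no Chernoff bound and no concentration estimate for the decoder's normalizing sum. The proof yields a simpler formula for the exponent, which we then show equals Merhav's.

## 1. The theorem

Let $W$ be a discrete memoryless channel with finite alphabets $\mathcal X$ and $\mathcal Y$; zero entries are allowed. Let $P_n$ be $n$-types on $\mathcal X$ converging to $P$. Let $M=M_n\ge2$ satisfy $\frac1n\ln M\to R$. The codewords $\mathbf x_1,\dots,\mathbf x_M$ are drawn independently and uniformly from the type class of $P_n$.

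Let $g$ be any continuous real function of a distribution on $\mathcal X\times\mathcal Y$. On receiving $\mathbf y$, the *generalized likelihood decoder* outputs $m$ with probability proportional to $\exp\{ng(\hat P_{\mathbf x_m\mathbf y})\}$, where $\hat P$ denotes the joint type. Let $P_e$ be the error probability of the code for a uniform message, and put
$$\xi_n=-\tfrac1n\ln P_e .$$
The symbols $\mathbb E$ and $\Pr$ refer to the random choice of the code.

Let $\Omega=\{(x,x',y):W(y|x)>0\}$. For a distribution $Q$ of $(X,X',Y)$ on $\Omega$, write
$$
\begin{gathered}
D=D(Q_{Y|X}\|W|Q_X),\qquad I=I_Q(X;X'),\qquad J=I_Q(X';X,Y),\\
\gamma=g(Q_{XY}),\qquad \gamma'=g(Q_{X'Y}).
\end{gathered}
$$
All five are continuous in $Q$. Let $\mathcal Q$ be the compact set of distributions on $\Omega$ with
$$Q_X=Q_{X'}=P,\qquad I\le 2R .$$
It contains $Q^0(x,x',y)=P(x)P(x')W(y|x)$. Define
$$\alpha(Q_Y)=\max\{\,g(V)-I_V(X;Y)+R\;:\;V_X=P,\ V_Y=Q_Y,\ I_V(X;Y)\le R\,\},\tag{1}$$
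where $V$ ranges over distributions on $\mathcal X\times\mathcal Y$. With $[u]_+=\max\{u,0\}$, define
$$
\begin{aligned}
G(Q)&=D+J-R+\big[\max\{\gamma,\alpha(Q_Y)\}-\gamma'\big]_+,\\
F(Q)&=D+\big[J-R+[\gamma-\gamma']_+\big]_+ .
\end{aligned}
$$

**Theorem.** For every $R>0$,
$$\lim_{n\to\infty}\mathbb E\,\xi_n=\inf_{\mathcal Q}G=\min_{\mathcal Q}F .$$
Moreover, for every $\varepsilon>0$, the probability that $\xi_n$ differs from this value by more than $\varepsilon$ is exponentially small in $n$.

The first equality is Theorem 1 of Merhav [1]. He writes the exponent as $\inf_{Q_{XX'}}\{\Gamma(Q_{XX'},R)+I-R\}$, under the same constraints on $Q_{XX'}$, where
$$\Gamma(Q_{XX'},R)=\inf_{Q_{Y|XX'}}\Big\{D+I_Q(X';Y|X)+\big[\max\{\gamma,\alpha(Q_Y)\}-\gamma'\big]_+\Big\}.$$
This equals $\inf_{\mathcal Q}G$, because $J=I+I_Q(X';Y|X)$ and $D=\infty$ unless $Q$ is supported on $\Omega$.

Section 3 contains the whole proof. Section 4 adds two boundary cases: rate zero, and metrics that take the value $-\infty$.

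## 2. Previous work and what is new

Barg and Forney [2] found the typical exponent for the binary symmetric channel.

Nazari, Anastasopoulos and Pradhan [3, Theorem 1] treated general channels with deterministic maximum-metric decoding, in the style of Csiszár and Körner [4]. Their lower bound on the exponent is the minimum of $D+[J-R]_+$ over $Q\in\mathcal Q$ with $\gamma'\ge\gamma$. Their upper bound comes from inclusion–exclusion and carries the extra constraint $J\ge R$.

Merhav [1] obtained the exact exponent for all $g$. His proof shows that the total decoder weight of the competing codewords behaves like $e^{n\alpha}$. It has five ingredients:

1. A lower bound on that weight for all messages and outputs at once, failing with doubly exponentially small probability. This is imported from [5, Appendix B].
2. A two-parameter estimate of fractional moments of pair counts, used in the identity $\mathbb E\ln P_e=\lim_{\rho\to\infty}\rho\ln\mathbb E P_e^{1/\rho}$.
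3. A large-deviations upper bound on the competing weight.
4. A count of the triples (message, competitor, output) for which that upper bound holds.
5. Chebyshev's inequality for pair counts.

The later treatments of these decoders that I know of [6, 7] keep the function $\alpha$ and add finer tail estimates; see also the exposition in [8, §4.4.4]. Truong et al. [9] prove concentration for maximum-likelihood decoding, with separate arguments at low and high rates. Cocco et al. [10] give a direct Gallager-style argument, but only for a lower bound on the exponent under maximum-metric decoding. I know of no earlier proof of the full theorem that is simpler than the one in [1].

**What is new.** The proof below keeps ingredient 5 and removes ingredients 1–4. Two observations make this possible.

- Given the message and the output, the error probability is $u/(1+u)$, where $u$ is a linear combination of binomial counts. If this fraction is kept intact, two moments determine the contribution of each joint type, at every rate (Lemma 1). This gives the exponent $\min F$.
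- The function $\alpha$ is redundant: $\inf G=\min F$, by a short deterministic argument (Lemma 2). To my knowledge this identity is new.

The decomposition by joint types of triples, and the use of Chebyshev's inequality for pair counts, follow [3]. The Cauchy–Schwarz step is a weighted form of the Chung–Erdős second-moment inequality [11], and it replaces the inclusion–exclusion of [3]. Nested brackets like those in $F$ occur in the ordinary random coding exponent of likelihood decoders [12, 5]. The concentration of $\xi_n$ is known from [6]; here it is a by-product.

The only outside fact used is elementary type counting [13, Chapter 2]:

> There are polynomially many $n$-types on a fixed alphabet. Given a joint $n$-type $Q_{AB}$ and a sequence $\mathbf a$ of type $Q_A$, the number of $\mathbf b$ such that $(\mathbf a,\mathbf b)$ has type $Q_{AB}$ does not depend on $\mathbf a$. It equals $e^{nH_Q(B|A)+O(\log n)}$, uniformly in $Q_{AB}$.

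## 3. Proof of the theorem

### 3.1 Splitting the error probability by type

Let $\mathcal Q_n$ be the set of $n$-types on $\Omega$ with $Q_X=Q_{X'}=P_n$, with no constraint on $I$. For a fixed code, denote the average over the message and the channel output by
$$\langle f\rangle=\frac1M\sum_m\sum_{\mathbf y}W^n(\mathbf y|\mathbf x_m)\,f(m,\mathbf y).$$
For $Q\in\mathcal Q_n$, put
$$N_Q(m,\mathbf y)=\#\{m'\ne m:(\mathbf x_m,\mathbf x_{m'},\mathbf y)\text{ has type }Q\},\qquad t_Q=e^{n(\gamma'-\gamma)} .$$
The total weight of the wrong messages, divided by the weight of the correct one, is $\sum_Qt_QN_Q$. Hence
$$P_e=\Big\langle\phi\Big(\sum_Qt_QN_Q\Big)\Big\rangle,\qquad \phi(u)=\frac u{1+u}.\tag{2}$$
The function $\phi$ is increasing and subadditive. So, with $S_Q=\langle\phi(t_QN_Q)\rangle$,
$$\max_Q S_Q\le P_e\le\sum_Q S_Q .\tag{3}$$

### 3.2 The contribution of one type

Fix $Q\in\mathcal Q_n$ and drop the subscript $Q$. Define three positive numbers.

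- $w$ is the probability that a codeword and its channel output have joint type $Q_{XY}$.
- $\mu$ is $M-1$ times the probability that a random codeword $\mathbf x'$ completes a given pair $(\mathbf x,\mathbf y)$ of type $Q_{XY}$ to a triple of type $Q$.
- $\kappa=\mathbb EK$, where $K$ counts the ordered pairs $m\ne m'$ for which $(\mathbf x_m,\mathbf x_{m'})$ has type $Q_{XX'}$.

Type counting gives, uniformly in $Q$,
$$w=e^{-nD+o(n)},\qquad \mu=e^{n(R-J)+o(n)},\qquad \kappa=e^{n(2R-I)+o(n)} .\tag{4}$$
Consequently
$$b:=w\min\{1,\mu,t\mu\}=e^{-nF(Q)+o(n)} .\tag{5}$$

**Lemma 1.** For every $L>0$:

- (a) $\mathbb ES\le b$.
- (b) $\Pr(S>0)\le\kappa$.
- (c) $\Pr\big(S<b/(12L)\big)\le 8/\kappa+1/L$.

*Proof.* (a) Draw the code, the message $m$ and the output $\mathbf y$ together. With probability $w$, the pair $(\mathbf x_m,\mathbf y)$ has type $Q_{XY}$, and then $N$ is conditionally binomial with mean $\mu$. Otherwise $N=0$. Since $N$ is a nonnegative integer, $\phi(tN)\le\min\{1,N,tN\}$, and (a) follows. The same description gives
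$$\mathbb E\langle N\rangle=w\mu,\qquad \mathbb E\langle N^2\rangle\le w(\mu+\mu^2).\tag{6}$$

(b) Every pair counted by $K$ contributes the same deterministic amount to $\langle N\rangle$, and other pairs contribute nothing. Comparing expectations identifies that amount:
$$\langle N\rangle=w\mu\,K/\kappa .\tag{7}$$
So $S>0$ forces $K\ge1$, which has probability at most $\kappa$.

(c) The count $K$ is a sum of indicators with a common mean $p$. By permutation symmetry, each indicator still has mean $p$ when either one of its two codewords is fixed. Hence two indicators are independent if their pairs share at most one index. Each indicator can therefore be correlated only with itself and with that of the reversed pair, and each such covariance is at most $p$. So $\operatorname{Var}K\le2\kappa$. By Chebyshev's inequality and (7),
$$\langle N\rangle\ge w\mu/2\quad\text{except with probability at most }8/\kappa .$$

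Put $B=\langle N/t+N^2\rangle$. By (6),
$$\mathbb EB\le w\mu^2\Big(\frac1{t\mu}+\frac1\mu+1\Big)\le\frac{3(w\mu)^2}{b}.$$
By Markov's inequality,
$$B\le 3L(w\mu)^2/b\quad\text{except with probability at most }1/L .$$

Finally, $N^2=\phi(tN)\cdot(N/t+N^2)$ identically, so Cauchy–Schwarz gives
$$\langle N\rangle^2\le S\,B .$$
Outside the two exceptional events, this yields $S\ge b/(12L)$. ∎

### 3.3 Passing to the limit

Let $E^*=\min_{\mathcal Q}F$ and fix $\varepsilon>0$.

**Upper bound on $P_e$.** There is a $\delta>0$ such that, for all large $n$, every $Q\in\mathcal Q_n$ satisfies
$$I>2R+\delta\qquad\text{or}\qquad F(Q)\ge E^*-\varepsilon .$$
Otherwise, counterexamples with $\delta\to0$ and $n\to\infty$ would have a limit point in $\mathcal Q$ with $F\le E^*-\varepsilon$.

By Lemma 1(b) and (4), all types of the first kind have $S_Q=0$, except with probability at most $e^{-n\delta+o(n)}$. By Lemma 1(a) and (5), the sum of the remaining $S_Q$ has mean at most $e^{-n(E^*-\varepsilon)+o(n)}$. Markov's inequality and (3) give
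$$\Pr(\xi_n<E^*-2\varepsilon)\le e^{-n\delta+o(n)}+e^{-n\varepsilon+o(n)} .\tag{8}$$

**Lower bound on $P_e$.** On $\mathcal Q$, the function $I=D(Q_{XX'}\|P\times P)$ is convex and vanishes at $Q^0$. Mixing a minimizer of $F$ with a small amount of $Q^0$ therefore gives a $Q\in\mathcal Q$ with
$$I<2R,\qquad F(Q)<E^*+\varepsilon .$$
Choose $Q_n\in\mathcal Q_n$ with $Q_n\to Q$, by the rounding described below. Apply Lemma 1(c) to $Q_n$ with $L=e^{n\varepsilon}$. By (3), (4) and (5), for large $n$,
$$\Pr(\xi_n>E^*+2\varepsilon)\le e^{-n(2R-I)+o(n)}+e^{-n\varepsilon}.\tag{9}$$

*Rounding.* Let $\lambda_n=\min_{x:P(x)>0}P_n(x)/P(x)$, which tends to $1$. The integer matrix $\lfloor n\lambda_nQ_{XX'}(x,x')\rfloor$ has total $n-o(n)$, and its row and column sums are at most the corresponding entries of $nP_n$. While the total is below $n$, some row and some column are both short; add $1$ at their intersection. Then split each entry $(x,x')$ among the outputs $y$ in proportion to $Q(y|x,x')$, rounding to integers and keeping zeros at zero. Use $W(y|x)$ for this purpose if $Q_{XX'}(x,x')=0$. Dividing by $n$ gives $Q_n$.

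**The expectation.** There is always at least one wrong message, so the argument of $\phi$ in (2) is at least $e^{-2n\|g\|_\infty}$. Thus every code satisfies
$$0\le\xi_n\le2\|g\|_\infty+\ln2 .$$
Together with (8) and (9), this gives $\mathbb E\,\xi_n\to E^*$.

### 3.4 The two formulas agree

**Lemma 2.** $\inf_{\mathcal Q}G=\min_{\mathcal Q}F$.

*Proof.* Fix $Q\in\mathcal Q$ and write $\alpha=\alpha(Q_Y)$. Put
$$h=J-R+[\gamma-\gamma']_+,\qquad k=J-R+\alpha-\gamma' .$$
Then $F(Q)=D+\max\{h,0\}$ and $G(Q)=D+\max\{h,k\}$.

We first show that $G(Q)\ge F(Q)$. It suffices to show that $h\ge0$ or $k\ge0$. If $J\ge R$, then $h\ge0$. If $J<R$, then $I_Q(X';Y)\le J<R$, so $Q_{X'Y}$ is admissible in (1). Hence $\alpha\ge\gamma'-J+R$, that is, $k\ge0$.

We next find a $\tilde Q\in\mathcal Q$ with $G(\tilde Q)\le F(Q)$. If $\alpha\le\gamma$, then $k\le h$, and $\tilde Q=Q$ works.

If $\alpha>\gamma$, let $V$ attain the maximum in (1). Keep $(X,Y)$ and redraw $X'$ from $Y$ alone:
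$$\tilde Q(x,x',y)=Q_{XY}(x,y)\,V_{X|Y}(x'|y).$$
This leaves $D$, $\gamma$ and $\alpha$ unchanged, and $\tilde Q_{X'Y}=V$. Also $\tilde I\le\tilde J=I_V(X;Y)\le R$, so $\tilde Q\in\mathcal Q$. By the choice of $V$, we have $\alpha-\tilde\gamma'=R-\tilde J\ge0$. Therefore
$$G(\tilde Q)=D+\tilde J-R+(R-\tilde J)=D\le F(Q).\qquad∎$$

This completes the proof of the theorem.

**Remark.** The proof used only the first two moments of $N$ and $K$, which involve at most four codewords at a time. So the theorem also holds when the codewords are uniform on the type class and merely 4-wise independent.

## 4. Two boundary cases

### 4.1 Rate zero

With $M=e^{nR}$, as in [1], rate zero means a single codeword. If instead $M\ge2$ and $\ln M=o(n)$, the formula for $\lim\mathbb E\,\xi_n$ remains true with $R=0$. Only (9) needs a replacement.

Since $\phi(tN)\ge\phi(t)N/M$ and $\kappa\le M^2$, equation (7) shows that
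$$K\ge1\quad\Longrightarrow\quad S\ge\frac{\phi(t)\,w\mu}{M^3}\ge\frac b{2M^3}.$$
Let $Q$ minimize $F$. As $R=0$, we have $Q_{XX'}=P\times P$. By type counting, the joint type of $(\mathbf x_1,\mathbf x_2)$ tends to $P\times P$ in probability. Split its entries among the outputs as in the rounding step. This gives random types $Q_n\in\mathcal Q_n$ that have $K\ge1$ and tend to $Q$ in probability. Hence $\xi_n\le F(Q_n)+o(1)$, and the right side tends to $E^*$ in probability.

### 4.2 Metrics that take the value $-\infty$

The metric $g(V)=\beta\sum V(x,y)\ln W(y|x)$, with $\beta>0$, is not real-valued when $W$ has zeros. For such metrics the formula needs a hypothesis.

For example, take the noiseless binary channel, uniform $P$, and $\frac12\ln2<R<\ln2$. The formula gives $\ln2-R$. But with positive probability the codewords are distinct, and then $P_e=0$. So $\mathbb E\,\xi_n=\infty$ for all large $n$.

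Zero-error codes are the only obstruction. Let $A\subseteq\mathcal X\times\mathcal Y$ contain the support of $W$. Let $g$ be finite and continuous on the distributions supported on $A$, and $-\infty$ elsewhere. Redefine
$$\Omega=\{(x,x',y):W(y|x)>0,\ (x',y)\in A\}.$$
Distributions not supported on $\Omega$ again have infinite cost in Merhav's formula.

**Proposition.** Let $R>0$, and suppose that for all large $n$ no code in the ensemble has $P_e=0$. Then the theorem holds for this $g$.

The hypothesis is necessary for $\mathbb E\,\xi_n$ to have a finite limit. It holds, for instance, if every two input letters have a common possible output.

*Proof.* Competitors whose triple type is not supported on $\Omega$ have weight zero, so Sections 3.1 and 3.2 are unchanged. So is Lemma 2: now $\alpha$ may be $-\infty$, but when $\alpha>\gamma$ the maximizer $V$ is supported on $A$. Section 3.3 needs three adjustments.

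*Replacing $Q^0$.* Let $I_0$ be the least value of $I$ over distributions on $\Omega$ with both input marginals $P$. Such distributions exist, since we may take $X'=X$. Call two words confusable if their joint type, in either order, is $Q_{XX'}$ for some $Q\in\mathcal Q_n$. By compactness and type counting, each word is confusable with at most a fraction $e^{-nI_0+o(n)}$ of the type class. If $R<I_0$, greedy selection would give $M$ pairwise non-confusable words, and hence $P_e=0$. So $I_0\le R<2R$, and we use a distribution attaining $I_0$ in place of $Q^0$.

*Rounding inside $\Omega$.* The matrix $Q_{XX'}$ has equal marginals, so it is a circulation. Write it as a positive combination $\sum_jc_j\mathbf 1_{C_j}$ of directed cycles in its support, with loops allowed. Start from $\sum_j\lfloor n\lambda_nc_j\rfloor\mathbf 1_{C_j}$. Its row and column deficits coincide, so they can be filled on the diagonal. This is allowed because $(x,x,y)\in\Omega$ whenever $W(y|x)>0$. Then split the entries as before.

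*Boundedness.* Since $P_e>0$, the average (2) has a nonzero term. That term is at least $\frac1{2M}W_{\min}^ne^{-2nc}$, where $W_{\min}$ is the least positive entry of $W$ and $c$ bounds the finite values of $|g|$. So $\xi_n$ is uniformly bounded. ∎

Maximum-likelihood decoding has the same exponent as the likelihood metric with $\beta=1$, as noted in [6]. Indeed, if $(p_m)$ is the posterior distribution of the message given $\mathbf y$, the two conditional error probabilities are $1-\max_mp_m$ and $1-\sum_mp_m^2$. They differ by a factor of at most $2$.
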